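# The Optimal Competitive Ratio for Minimizing Total Completion Time with Explorable Uncertainty and Online Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider single-machine scheduling with explorable uncertainty when jobs arrive over time. A job can be run for a known upper limit, or it can first be tested, at a job-dependent cost, to reveal a possibly shorter processing time. The goal is to minimize the total completion time. Earlier analyses of this objective assume that all jobs are present initially. Krekelberg et al. (2025) posed the fully online model as an open problem and raised the question of whether preemption helps in it.

We determine the deterministic competitive ratio of this model exactly. It is $\psi^3\approx2.324718$, where $\psi$ is the real root of $x^3=x+1$. The result holds for arbitrary testing times, upper limits and release times, with no additive term. We also give a $2.3$-competitive algorithm that preempts each job at most once, so preemption provably helps. When tests are obligatory, we show that the optimal ratio is exactly $2$. The upper bounds rest on an amortization over random sets of jobs, which reduces the analysis to one inequality about four job types.

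## 1 Introduction

### 1.1 Background and motivation

In the *Scheduling with Uncertain Processing time* (SUP) problem, each job $j$ has a testing time $t_j$, an upper limit $u_j$, and a hidden processing time $p_j\in[0,u_j]$. The machine can execute $j$ untested in time $u_j$. It can instead spend time $t_j$ on a test, which reveals $p_j$, and execute $j$ at any later moment in time $p_j$. Dürr et al. [6] introduced the model, with applications such as code optimization and file compression.

We study the *fully online* version. Job $j$ has a release time $r_j$, and the algorithm learns of $j$, together with $t_j$ and $u_j$, only at time $r_j$. This is the usual situation in a clinic or a repair shop, where new cases arrive while earlier ones are being diagnosed.

The two kinds of uncertainty interact. Future arrivals force an algorithm to wait before starting a long task. Waiting makes a short test more attractive than a long untested execution, so the algorithm must test jobs that it would otherwise leave untested. These extra tests are costly when many jobs are present.

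### 1.2 Previous works

**All jobs available initially.** For unit testing times, Dürr et al. [6] gave a $2$-competitive deterministic algorithm and a lower bound of $1.8546$. Rozhoň [14] found the exact asymptotic ratios for unit tests and a common upper limit. The largest deterministic value is about $1.8668$.

For variable testing times, Albers and Eckl [1] obtained ratio $4$ with the $(\alpha,\beta)$-SORT algorithm. Krekelberg, Liu, Liu, Wong and Zhang [11] improved this to $2.316513$ by amortizing over pairs of jobs. Buld and Schulz [4] extended that bound to weighted jobs. Obligatory tests were introduced by Dogeas et al. [5], and Buld [3] proved that their algorithm $1$-SORT has the golden ratio as its competitive ratio.

**Arrivals without tests.** With known processing times, the optimal deterministic non-preemptive ratio is $2$ [8, 13], and this remains true with weights [2].

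**Arrivals with tests.** Lindermayr et al. [12] studied total flow time. They proved a deterministic lower bound of $\Omega(n^{1/3})$ for optional tests, and gave a preemptive $2$-competitive algorithm for obligatory tests of equal length. For total completion time, a golden-ratio testing threshold combined with the non-clairvoyant result of Jäger et al. [9] gives ratio $3.2361$, using unlimited preemption. We know of no earlier non-preemptive guarantee.

### 1.3 Our contributions

Let $\psi\approx1.324718$ be the real root of $x^3=x+1$. We give a non-preemptive $\psi^3$-competitive algorithm for fully online SUP and prove that no deterministic algorithm does better. We then show that preemption allows a strictly smaller ratio, whereas it gives no advantage when all jobs are available initially [11]. These results answer the question about the fully online model in the conclusion of [11]. Our method also settles the fully online problem with obligatory tests.

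| Tests | Arrivals | Preemption | Upper bound | Lower bound |
|---|---|---|---|---|
| Optional | No | No | $2.316513$ [11] | $1.8667$ [14] |
| Optional | Yes | No | $\boldsymbol{\psi^3\approx2.324718}$ (Thm. 7) | $\boldsymbol{\psi^3}$ (Thm. 8) |
| Optional | Yes | Yes | **2.3** (Thm. 9) | $1.8546$ [1] |
| Obligatory | Yes | No | **2** (Thm. 10) | $2$ [8] |

*Table 1. Deterministic results for variable testing times. New results are in bold.*

Our algorithm combines a priority queue in the style of [1] with the waiting rule of Hoogeveen and Vestjens [8]. Reducing an analysis to a few job types is a classical idea [10], and it has been used for testing without arrivals [3, 6]. Amortization beyond pairs also appears in [5]. What is new here is a reduction that handles release times. We discount the delay that one job causes another, and show that the discounted delays are governed by the inclusion probabilities of a single random set of jobs.

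**Organization of the paper.** Section 2 gives notation and explains why pairwise amortization is insufficient. Section 3 presents the algorithm, its analysis, the matching lower bound, and the preemptive result. Section 4 treats obligatory tests, and Section 5 concludes.

## 2 Preliminaries

We assume $r_j\ge0$ and $t_j,u_j>0$. A *task* is a test, an execution after a test, or an untested execution. A non-preemptive algorithm never interrupts a task. As in [11], other tasks may run between a test and its execution.

Let $p_j^A\in\{u_j,t_j+p_j\}$ be the time that the algorithm spends on $j$. The optimum spends $p_j^*=\min\{u_j,t_j+p_j\}$. The corresponding completion times are $C_j$ and $C_j^*$. We write $k\le_o j$ if the optimum completes $k$ no later than $j$. Our upper bounds hold even against a preemptive optimum, and our lower bounds hold against a non-preemptive one.

Write $x^+=\max\{x,0\}$, and let
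$$\phi=\tfrac{1+\sqrt5}{2}\approx1.618034,\qquad \beta=\psi^2=1+\tfrac1\psi\approx1.754878 .$$

### 2.1 Review of pairwise amortization

Let $c(k,j)$ be the time spent on $k$ before $j$ completes. Without release times, the algorithm pays $\sum_{j,k}c(k,j)$ and the optimum pays $\sum_j\sum_{k\le_o j}p_k^*$. The analysis in [11] obtains a ratio $R$ from $p_j^A\le Rp_j^*$ and
$$c(k,j)+c(j,k)\le Rp_k^*\qquad\text{for all }k<_o j .$$

### 2.2 Our observations

Consider a lone job with $t=1$ and $u$ slightly above $\psi$. The argument of Section 3.4 shows that a $\psi^3$-competitive algorithm must test it.

Testing such a job breaks the pairwise inequality. Take $t_k=1$ and $u_k=p_k=\psi$, and add a job $j$ with $t_j=0.95$ and a huge upper limit.

- If $k$ completes before $j$ is tested, set $p_j=0$. The pair has ratio $(1+\psi)/0.95>2.44$.
- Otherwise make $p_j$ huge. The pair has ratio at least $(1.95+\psi)/\psi>2.47$.

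Some pairs must therefore be paid for by other pairs. The accounting must also be exact for a lone job, which has no slack.

## 3 Deterministic algorithms on a single machine

### 3.1 The algorithm Delayed-SORT

Let $\rho=\psi$ and $R=1+\rho=\psi^3$. We use a separate symbol for $\rho$ because Section 3.5 changes its value.

> **Algorithm 1: Delayed-SORT.** Keep a queue of tasks ordered by increasing weight, with ties broken by insertion order. Whenever the machine is free, at time $T$:
>
> 1. *Admit* every released job $j$ that has not yet been admitted.
>    - If $u_j\le\psi t_j$, call $j$ *low*. Insert its untested execution with weight $u_j/\beta$.
>    - Otherwise, if $u_j\le\min\{\phi t_j,\psi T\}$, call $j$ *late*. Insert its untested execution with weight $u_j/\phi^2$.
>    - Otherwise, insert its test with weight $t_j$.
> 2. If the first task in the queue has length at most $\rho T$, remove it and run it. After testing $j$, insert its execution with weight
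> $$\kappa_j=\frac{p_j}{\min\{\beta,\,1+p_j/t_j\}} .$$
> 3. Otherwise, or if the queue is empty, idle until a job is released or the first task can start.

A job is *pending* from its admission until its completion. Its *level* $\lambda_j$ is the largest weight of its tasks. A tested job is *slow* if $p_j\ge\beta t_j$, in which case $\lambda_j=\kappa_j=p_j/\beta$. Otherwise it is *fast*, and $\kappa_j<t_j=\lambda_j$.

We divide the schedule into *steps*, each a task or one idle period of line 3. The weight of an idle step is that of the first task in the queue, or $\infty$ if the queue is empty. We put an idle step of length $0$ and weight $\infty$ before all admissions. Three facts follow directly from the algorithm.

- **(F1)** A task started at time $S$ ends by time $RS$. A test of length $t$ ends no earlier than $(1+1/\rho)t$.
- **(F2)** The task of a late job is always short enough to start. Every other task has length at most $\beta$ times its weight.
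- **(F3)** Every step during which $j$ is pending has weight at most $\lambda_j$.

**Job types.** The analysis uses four types. In units of the level, $a$ represents the optimal processing time and $q$ the algorithm's processing time. The value $d$ represents the delay caused to a job that completes earlier.

| Type | $a$ | $q$ | $d$ |
|---|---|---|---|
| $\mathsf Z$ | $1$ | $1$ | $0$ |
| $\mathsf M$ | $\psi$ | $1+\psi$ | $1+\psi-\beta\approx0.5698$ |
| $\mathsf B$ | $\phi$ | $1+\phi$ | $1+\phi-\beta\approx0.8632$ |
| $\mathsf D$ | $\beta$ | $1+\beta$ | $1$ |

For the analysis only, give each job an independent random type $X_j$.

- Low, late and slow jobs have types $\mathsf M$, $\mathsf B$ and $\mathsf D$, respectively.
- A fast job with $p_j^*=t_j+p_j<\phi t_j$ is *short*. It has type $\mathsf B$ with probability $\phi p_j/t_j$, and type $\mathsf Z$ otherwise.
- For any other fast job, put $b_j=\min\{p_j^*/t_j,\beta\}$. Then $\psi<b_j\le\beta$ and $p_j\le b_jt_j$. Choose between two consecutive types among $\mathsf M,\mathsf B,\mathsf D$ so that $\mathbb E[a(X_j)]=b_j$. If $b_j<\phi$, then $u_j=b_jt_j$, and we call $j$ *critical*.

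Only low and critical jobs can have type $\mathsf M$. Let $\bar a_j,\bar q_j,\bar d_j$ be the expectations of $a(X_j),q(X_j),d(X_j)$. In every case,
$$p_j^*\ge\bar a_j\lambda_j\ge\lambda_j\qquad\text{and}\qquad p_j^A\le\bar q_j\lambda_j .$$

### 3.2 Discounted contributions

Let $\ell(j,k)$ be the largest weight of a step between the admissions of $j$ and $k$, or $0$ if there is no such step. Define
$$G(j,k)=\frac{\lambda_j\lambda_k}{\max\{\lambda_j,\lambda_k,\ell(j,k)\}} .$$
If $j$ and $k$ are ever pending together, (F3) gives $G(j,k)=\min\{\lambda_j,\lambda_k\}$.

In this subsection, fix a job $j$ and consider only the steps up to and including its last task. Draw a random threshold $\xi$ with $\Pr[\xi\ge x]=\min\{1,\lambda_j/x\}$. Let $\sigma$ be the last step of weight greater than $\xi$. By (F3), $\sigma$ precedes the admission of $j$. The *discount* of a step $s$ is
$$h(s)=\Pr[s\text{ comes after }\sigma]=\frac{\lambda_j}{\max\{\lambda_j,\ \text{weights of }s\text{ and all later steps}\}} .$$
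Discounts are non-decreasing along the schedule.

Let $|s|$ be the length of $s$ and $e(s)$ its end time. Let $r(s)$ be its start time if it is a task, and its end time if it is idle. Every job admitted after $s$ has release time at least $r(s)$. Put
$$r^*(s)=\max\Big\{r(s),\ \sum_{k\le_o j,\ k\text{ admitted before }s}p_k^*\Big\}.$$
By (F1), $Rr^*(s)\ge e(s)$. The usual release-time bound (see, e.g., [7]) and the total-work bound together give
$$C_j^*\ \ge\ r^*(\sigma)+\sum_{k\le_o j,\ k\text{ admitted after }\sigma}p_k^* . \tag{1}$$
We also have $C_j=e(\sigma)+\sum_{s\text{ after }\sigma}|s|$. Taking expectations yields
$$C_j-RC_j^*\ \le\ I_j+\sum_kY(k,j)-R\sum_{k\le_o j}H(k,j)\,p_k^* , \tag{2}$$
where
$$I_j=\sum_{s\text{ idle}}h(s)|s|,\qquad H(k,j)=\Pr[k\text{ is admitted after }\sigma],$$
$$Y(k,j)=\sum_{s\text{ a task of }k}\Big(h(s)|s|-\Pr[\sigma=s]\,\big(Rr^*(s)-e(s)\big)\Big).$$
We call $Y(k,j)$ the *discounted contribution* of $k$ to $j$.

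Two estimates relate these quantities to $G$:
$$H(k,j)\lambda_k\ge G(j,k), \tag{3}$$
$$h(s)\lambda_k\le G(j,k)\quad\text{if $s$ has weight $\lambda_k$ and $k$ is pending during $s$.} \tag{4}$$
For (3), job $k$ is admitted after $\sigma$ whenever $\xi\ge\ell(j,k)$. For (4), take any step between the two admissions. If it precedes $s$, its weight is at most $\max\{\lambda_j,\lambda_k\}$ by (F3). Otherwise its weight appears in the denominator of $h(s)$. That denominator is therefore at least $\max\{\lambda_j,\lambda_k,\ell(j,k)\}$.

**Shadows.** A fast job $k$ *shadows* $j$ if its test equals $\sigma$ with positive probability. This has three consequences.

- **(S1)** The level $\lambda_j$ and the weights of all steps after the test are less than $t_k$. In particular, $j$ is admitted after the test.
- **(S2)** No idle step follows the test, and $j$ is not critical. Indeed, after the test we have $\rho T\ge(1+\rho)t_k>\beta t_k$, so (F2) excludes idling. A job admitted then with $t_j<t_k$ and $\psi t_j<u_j<\phi t_j$ would be late.
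- **(S3)** Every job $f$ pending when the test starts, including $k$, satisfies $\lambda_f\ge t_k$ and $G(j,f)=\lambda_j$. The first claim follows from the queue order. The second holds because (F3) and (S1) give $\ell(j,f)\le\lambda_f$.

If $k$ shadows $j$ and $p_k>0$, define its *excess* $x_k$ by
$$\tau_k=\frac{r^*(\text{test of }k)}{t_k},\qquad \mu_k=\frac{t_k}{\kappa_k}-1,\qquad x_k=\big(1-\bar d_k-\mu_k(\rho\tau_k-1)\big)^+ .$$
The waiting rule gives $\rho\tau_k\ge1$. For every other job, set $x_k=0$.

Define $y_0(k,j)$ as follows.

- If the algorithm completes $k$ no later than $j$, it is $\beta$ for low $k$ and $\bar q_k$ for other $k$.
- If the algorithm completes $k$ after $j$, it is $0$ when $k$ is low, or when $k$ is fast and does not shadow $j$. Otherwise it is $\bar d_k$.

**Lemma 1.** For every job $k$, we have $Y(k,j)\le G(j,k)\,y_0(k,j)+\lambda_jx_k$.

*Proof.* First let $k$ be untested or slow. If it completes no later than $j$, apply (4) to its last task to get $Y(k,j)\le G(j,k)p_k^A/\lambda_k$. Otherwise only a test can contribute. In that case $k$ is slow, and the contribution is at most $\min\{\lambda_j,t_k\}\le G(j,k)=G(j,k)\bar d_k$.

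Now let $k$ be fast and tested before $j$ completes. Scale time so that $t_k=1$. Let $h$ be the discount of the test and $h'$ that of the next step. Then $\Pr[\sigma=\text{test}]=h'-h$. Also, $Rr^*-e$ is at least $\rho\tau_k-1$ for the test.

**Case 1: $k$ completes no later than $j$.** The steps between its test and its execution have weight at most $\kappa_k$, so the execution has discount $h'$. If $h'=h$, then (4) gives $Y(k,j)\le G(j,k)\bar q_k$.

Otherwise $k$ shadows $j$, and $h=\lambda_j=G(j,k)$. Writing $h'=(1+\mu)\lambda_j$, we get
$$Y(k,j)/\lambda_j\le1+(1+\mu)p_k-\mu(\rho\tau_k-1). \tag{5}$$
For $p_k=0$, this is at most $1$. For $p_k>0$, we have $0\le\mu\le\mu_k$ because $h'\le\lambda_j/\kappa_k$. The right side of (5) is affine in $\mu$, so it suffices to check the endpoints.

At $\mu=0$, it is $1+p_k\le\bar q_k$. At $\mu=\mu_k$, it is at most $p_k/\kappa_k+\bar d_k+x_k$. Finally,
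$$p_k/\kappa_k=\min\{\beta,1+p_k\}\le\bar q_k-\bar d_k,$$
since $\bar q_k-\bar d_k$ equals $1+(\beta-1)\phi p_k\ge1+p_k$ for short jobs and $\beta$ for other fast jobs.

**Case 2: $k$ completes after $j$.** All steps after the test have weight at most $\kappa_k<1$. The first task of $j$ is one of these steps. If it were not, the second task of $j$ would have been in the queue when the test started, and would have weight at least $1$.

Thus $\lambda_j\le\kappa_k$, job $k$ shadows $j$, and $h'\ge(1+\mu_k)\lambda_j$. Hence
$$Y(k,j)/\lambda_j\le1-\mu_k(\rho\tau_k-1)\le\bar d_k+x_k. \tag{6}$$
This proves the lemma. ∎

If some job has positive excess, we call the earliest-tested such job the *blocker* of $j$.

**Lemma 2.** Let $k$ be the blocker of $j$, and let $E_j=\sum_ix_i$.

- **(a)** If $k<_o j$, then $E_j\le0.23$.
- **(b)** If $j<_o k$ and some job $f<_o j$ is pending when the test of $k$ starts, then $E_j\le0.18+0.22\Pr[X_k=\mathsf M]$.
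- **(c)** Otherwise, $E_j\le1/\rho+0.29\Pr[X_k=\mathsf Z]$, and (2) holds without the term $I_j$.

*Proof.* Consider a job $i$ that shadows $j$, scaled so that $t_i=1$, with $p_i>0$.

If $i$ is short, then $\mu_i=1/p_i$ and $\bar d_i\ge1.39p_i$. Since $1.39p+0.3/p>1$ for all $p>0$, a short job with $\tau_i\ge1$ has no excess.

If $i$ is not short, write $b=b_i$. Then $1-\bar d_i=\beta-b$ and $\mu_i=\min\{\beta-p_i,1\}/p_i\ge(\beta-b)/b$. Therefore
$$x_i\le\frac{(\beta-b)(1+b-\rho\tau_i)^+}{b}. \tag{7}$$

By (S1), successive shadowing jobs have decreasing testing times. By (F1), the next one after $k$ has $\rho\tau_i\ge1+\rho$. Its excess is thus at most $(\beta-\rho)^2/(4\psi)<0.04$. Any later one has $\rho\tau_i\ge1+2\rho>1+\beta$ and has no excess. It follows that $E_j\le x_k+0.04$.

**(a)** Here $\tau_k\ge p_k^*/t_k\ge1$. So $k$ is not short, and $\tau_k\ge b=b_k$. By (7),
$$x_k\le(\beta-b)\big(1-(\rho-1)b\big)/b .$$
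This expression decreases on $[\psi,\beta]$ and is less than $0.186$ at $b=\psi$.

**(b)** By (S3), $\tau_k\ge p_f^*/t_k\ge1$, so again $k$ is not short. By (7),
$$x_k\le0.815(\beta-b_k)=0.815\,\mathbb E[\beta-a(X_k)]\le0.112+0.24\Pr[X_k=\mathsf M].$$
Adding $0.04$ gives at most the stated bound.

**(c)** The bound on $E_j$ follows from $x_k\le1-\bar d_k$, because $1/\rho>0.75$ and every type other than $\mathsf Z$ has $d>0.56$.

Let $J$ be the total idle time after $\sigma$, so that $\mathbb E[J]=I_j$. To remove $I_j$ from (2), it suffices to show that $J$ can be added to the right side of (1). If $\sigma$ is the test of $k$ or a later step, then $J=0$ by (S2).

Otherwise let $S$ be the start time of that test. Divide the jobs $i\le_o j$ into those admitted before $\sigma$, those admitted between $\sigma$ and the test, and those admitted after the test. Let $P_1,P_2,P_3$ be the respective sums of $p_i^*$.

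In case (c), the algorithm has completed the first two groups by time $S$. Hence $P_1+P_2+J\le S$ and $r(\sigma)+P_2+J\le S$. The third group contains $j$ and is released no earlier than $S$. Consequently,
$$C_j^*\ge S+P_3\ge r^*(\sigma)+J+P_2+P_3 .$$
This is (1) with $J$ added. ∎

**Idle time.** Let $s$ be the last idle step before $j$ completes, and let $T=e(s)$. Suppose that the first task in the queue during $s$ is an execution, tested or untested, of a job $v$. We then say that $j$ *waits for* $v$, allowing $v=j$.

By (F1) and (F2), the executions of fast and late jobs can always start. So $v$ is low or slow, and $s$ has weight $\lambda_v$. Since $\rho T\le\beta\lambda_v$,
$$\pi_j:=\big(T/\lambda_v-1/\rho\big)^+\le(\beta-1)/\rho=d(\mathsf M).$$
Set $y(k,j)=y_0(k,j)+\pi_j$ if $k$ is low and $j$ waits for $k$. Otherwise set $y(k,j)=y_0(k,j)$. Thus $y(k,j)\le\bar q_k$ if $k$ completes no later than $j$, and $y(k,j)\le\bar d_k$ otherwise.

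Let $\varepsilon_j=0$ if $j$ has no blocker. In the three cases of Lemma 2, let $\varepsilon_j$ be, respectively,
$$0.23,\qquad 0.18+0.22\Pr[X_k=\mathsf M],\qquad 0.29\Pr[X_k=\mathsf Z].$$

**Lemma 3.** For every job $j$,
$$C_j-RC_j^*\le\lambda_j\Big(\frac1\rho+\varepsilon_j\Big)+\sum_kG(j,k)\,y(k,j)-R\sum_{k\le_o j}G(j,k)\,\bar a_k .$$

*Proof.* Apply (3) and Lemmas 1 and 2 to (2). This settles case (c). In the other cases, and when there is no blocker, it remains to account for $I_j$.

If the last idle step $s$ has infinite weight, then $I_j=0$. If a test is first in the queue during $s$, then $s$ has weight at least $\rho T$. In that case $I_j\le h(s)T\le\lambda_j/\rho$.

Suppose that $j$ waits for $v$. All idle steps, and the test of $v$ if there is one, lie in $[0,T]$. By (4), their total discounted length is at most
$$h(s)T\le\lambda_j/\rho+G(j,v)\pi_j .$$
If $v$ is low, $\pi_j$ is included in $y(v,j)$. If $v$ is slow, we have already counted its test. Its execution adds at most $\beta G(j,v)$, and does so only if $v$ completes no later than $j$. The inequalities $\pi_j\le\bar d_v$ and $\pi_j+\beta\le\bar q_v$ finish the proof. ∎

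### 3.3 Amortization over random sets

We first sharpen the estimate for two jobs of type $\mathsf M$.

**Lemma 4.** If the algorithm completes $f$ before $g$, then
$$y(f,g)+y(g,f)\le\bar q_f+\bar d_g-(\psi-1)\Pr[X_f=X_g=\mathsf M].$$

*Proof.* We may assume that each job is low or critical. Since $\bar d_g\ge d(\mathsf M)>\psi-1$, the claim holds if $y(g,f)=0$. It also holds if $y(f,g)=\beta=q(\mathsf M)-d(\mathsf M)$. Assume that $y(g,f)>0$.

If $g$ is critical, it shadows $f$. By (S2), $f$ is low and the machine does not idle while $f$ is pending. Hence $y(f,g)=\beta$.

If $g$ is low, then $f$ waits for $g$ during an idle step $s$ ending at some time $T$. The last idle step before $g$ completes is either $s$ or comes after the completion of $f$. So $g$ does not wait for $f$. If $f$ is low, this gives $y(f,g)=\beta$.

It remains to consider low $g$ and critical $f$. Job $g$ is first in the queue during $s$, yet $f$ completes earlier. So $f$ is admitted after $s$, and $t_f\le\lambda_g$. Since $f$ is not late, $\psi T<u_f=b_ft_f$. Therefore
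$$y(g,f)=\pi_f\le\frac{b_f-1}{\psi}\le d(\mathsf M)-(\psi-1)\Pr[X_f=\mathsf M].$$
Both sides of the last inequality are affine in $b_f$. They are equal at $b_f=\psi$. At $b_f=\phi$, the left side is below $0.47$ and the right side is above $0.56$. ∎

By definition, $\ell(i,k)\le\max\{\ell(i,j),\ell(j,k)\}$. Thus $\ell(j,k)\le x$ is an equivalence relation for every $x\ge0$, and so is $\ell(j,k)<\infty$. Call the classes of the latter relation *blocks*. We have $G(j,k)=0$ for jobs in different blocks.

**Lemma 5.** Every block has a random subset $\mathcal S$ and a number $\Lambda>0$ such that
$$\Pr[j,k\in\mathcal S]=G(j,k)/\Lambda$$
for all jobs $j,k$ in the block, including $j=k$.

*Proof.* Let $w_1<\dots<w_N=\Lambda$ be the distinct positive values of $\lambda_j$ and $\ell(j,k)$ in the block. For each $i<N$ and each class of the relation $\ell\le w_i$, toss an independent coin with success probability $w_i/w_{i+1}$. Put $j$ in $\mathcal S$ if the coins of its classes succeed for all $i<N$ with $w_i\ge\lambda_j$.

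The product telescopes to $\Pr[j\in\mathcal S]=\lambda_j/\Lambda$. Jobs $j$ and $k$ use the same coin at index $i$ exactly when $w_i\ge W=\max\{\lambda_j,\lambda_k,\ell(j,k)\}$. These shared coins all succeed with probability $W/\Lambda$. Hence
$$\Pr[j,k\in\mathcal S]=\frac{(\lambda_j/\Lambda)(\lambda_k/\Lambda)}{W/\Lambda}=\frac{G(j,k)}{\Lambda},$$
as claimed. ∎

Define the *slack* of a type and of a pair of types by
$$\delta(X)=Ra(X)-q(X)-1/\rho,$$
$$\Delta(X,X')=R\min\{a(X),a(X')\}-\max\{q(X)+d(X'),\,q(X')+d(X)\}+(\psi-1)\mathbf 1[X=X'=\mathsf M].$$
The table gives their values rounded down. The zeros are exact.

| $X$ | $\delta(X)$ | $\Delta(X,\mathsf Z)$ | $\Delta(X,\mathsf M)$ | $\Delta(X,\mathsf B)$ | $\Delta(X,\mathsf D)$ |
|---|---|---|---|---|---|
| $\mathsf Z$ | $0.569$ | $1.324$ | $0$ | $-0.294$ | $-0.431$ |
| $\mathsf M$ | $0$ | | $0.509$ | $-0.109$ | $-0.246$ |
| $\mathsf B$ | $0.388$ | | | $0.280$ | $0.143$ |
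| $\mathsf D$ | $0.569$ | | | | $0.324$ |

**Lemma 6.** Suppose that a set contains $z,m,v,w$ jobs of types $\mathsf Z,\mathsf M,\mathsf B,\mathsf D$, respectively. Summing over its jobs and its unordered pairs of distinct jobs,
$$F:=\sum_j\delta(X_j)+\sum_{\{j,k\}}\Delta(X_j,X_k)-0.23(v+w)-0.4(z-1)^+\ \ge\ 0 .$$

*Proof.* The terms involving only $\mathsf B$ and $\mathsf D$ sum to at least
$$0.140v^2+0.143vw+0.162w^2+0.018v+0.177w .$$
The terms involving $\mathsf M$ sum to at least
$$0.254m^2-m(0.254+0.109v+0.246w)\ \ge\ -\frac{(0.254+0.109v+0.246w)^2}{1.016}.$$
Together these are at least
$$F_0=0.128v^2+0.090vw+0.102w^2-0.037v+0.054w-0.064 .$$

Suppose that $z=0$. If $v=w=0$, every term of $F$ is non-negative. Otherwise $F\ge F_0>0$, since $v$ and $w$ are integers.

Suppose that $z\ge1$. The terms involving $\mathsf Z$ sum to at least
$$0.4+0.662z^2-z(0.493+0.294v+0.431w)\ \ge\ 0.4-\frac{(0.493+0.294v+0.431w)^2}{2.648}.$$
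Adding $F_0$ and using $2vw\le v^2+w^2$, we obtain
$$\begin{aligned}
F&\ge0.095v^2-0.006vw+0.031w^2-0.147v-0.107w+0.244\\
&\ge(0.092v^2-0.147v)+(0.028w^2-0.107w)+0.244\\
&\ge-0.059-0.103+0.244>0 .
\end{aligned}$$
This proves the lemma. ∎

**Theorem 7.** Delayed-SORT is $\psi^3$-competitive for fully online SUP.

*Proof.* Define a random charge $\eta_j$ by replacing each probability in $\varepsilon_j$ with the indicator of its event. For low jobs, set $\eta_j=0$ instead.

A low job with a blocker does not wait for itself, by (S2). It therefore has $y(j,j)+\varepsilon_j\le\beta+0.4<q(\mathsf M)$. Hence every job satisfies
$$y(j,j)+\varepsilon_j\le\mathbb E[q(X_j)+\eta_j].$$
Critical jobs have no blocker, so $\eta_j=0$ whenever $X_j=\mathsf M$.

For a pair $k<_o j$, define its *bonus* to be $R\,(a(X_k)-a(X_j))^+$. This is the amount by which $Ra(X_k)$ exceeds the first term of $\Delta(X_j,X_k)$.

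Sum Lemma 3 over one block. Apply Lemma 4, and then Lemma 5 with $\mathcal S$ independent of the types. We obtain
$$\sum_j(RC_j^*-C_j)\ \ge\ \Lambda\,\mathbb E\Big[\sum_{j\in\mathcal S}\big(\delta(X_j)-\eta_j\big)+\sum_{\{j,k\}\subseteq\mathcal S}\big(\Delta(X_j,X_k)+\mathrm{bonus}(j,k)\big)\Big]. \tag{8}$$

We use the bonuses to pay some of the charges. Let $j\in\mathcal S$ have blocker $k$, and in case (b) let $f$ be as in Lemma 2. By (S3), these jobs have higher levels than $j$, and $G(j,k)=G(j,f)=\lambda_j$. By Lemma 5, they belong to $\mathcal S$ whenever $j$ does.

Each charge is at most $0.4$, while each nonzero bonus used below is at least $R(\phi-\psi)>0.68$. A job uses only a pair in which it has the lower level, so no bonus is used twice.

- Let $j$ have type $\mathsf B$ or $\mathsf D$. Its charge exceeds $0.23$ only in case (b) with $X_k=\mathsf M$, or in case (c) with $X_k=\mathsf Z$. In both situations $j<_o k$, and the bonus of $\{j,k\}$ pays the charge.
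- Let $j$ have type $\mathsf Z$. Define its *witness* to be $k$ in cases (a) and (c), and $f$ in case (b). Suppose that the witness does not have type $\mathsf Z$. In cases (a) and (b), it precedes $j$ in the optimum, and their bonus pays the charge. In case (c), the charge is zero.

A job of highest level among the type-$\mathsf Z$ jobs in $\mathcal S$ cannot have a witness of type $\mathsf Z$. The unpaid charges therefore total at most $0.23(v+w)+0.4(z-1)^+$, where $z,v,w$ count the types in $\mathcal S$ as in Lemma 6.

By that lemma, the expression inside the expectation in (8) is non-negative. Summing over all blocks gives $\sum_jC_j\le R\sum_jC_j^*$. ∎

### 3.4 A matching lower bound

The following adversary combines the blocking argument of [8] with a testing decision.

**Theorem 8.** No deterministic non-preemptive algorithm for fully online SUP has competitive ratio less than $\psi^3$.

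*Proof.* Suppose that an algorithm has ratio $c<1+\psi$. At time $0$, release one job with $t=1$ and $u=\psi$. Let the algorithm start its first task, of length $L\in\{1,\psi\}$, at time $S$.

For any $0<\epsilon<L$, the adversary could release $N$ further jobs at time $S+\epsilon$, each with $t=u=N^{-2}$. The algorithm would pay at least $N(S+L)$. By running the new jobs first, the optimum would pay at most $N(S+\epsilon)+O(1)$. Letting $N\to\infty$ and then $\epsilon\to0$ shows that $S+L\le cS$. Hence $S>L/\psi$.

Now release no further jobs.

- If the job is executed untested, set $p=0$. The algorithm pays more than $1+\psi=\psi^3$, and the optimum pays $1$.
- If the job is tested, set $p=\psi$. The algorithm pays more than $1/\psi+1+\psi=\psi^4$, and the optimum pays $\psi$.

Both cases contradict $c<\psi^3$. ∎

The instance can be scaled, so the bound also holds when an additive constant is allowed.

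### 3.5 Preemption

Preemption lets the machine begin a long untested execution earlier. This removes the need to test critical jobs.

**Theorem 9.** Fully online SUP has a deterministic $2.3$-competitive algorithm that preempts each job at most once. In particular, preemption strictly improves the optimal deterministic ratio.

*Proof.* Use Algorithm 1 with $\rho=1.3$ and $R=2.3$, keeping $\beta=\psi^2$, and change the admission rule as follows. Test $j$ exactly when $u_j>\phi t_j$. Otherwise put $\lambda_j=u_j/\phi^2$, and split the untested execution into tasks of lengths $d(\mathsf B)\lambda_j$ and $\beta\lambda_j$. These lengths sum to $u_j$. Both tasks have weight $\lambda_j$, and the second is inserted when the first ends.

Give every split job type $\mathsf B$. It satisfies $p_j^*\ge u_j/\phi=\phi\lambda_j$. There are now no low, late or critical jobs, so type $\mathsf M$ does not occur. Facts (F1)–(F3) and (S1)–(S3) remain valid. We check the three lemmas that depend on the changes.

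- In Lemma 1, (4) applies to both tasks of a split job and gives the required bounds.
- In Lemma 2, the estimates for short jobs, for later shadowing jobs, and for case (c) hold with $\rho=1.3$. In cases (a) and (b), we now have $E_j\le\beta-\phi+0.04<0.18$.
- In Lemma 3, the first task of a split job is treated like a test, since its length is at most its weight. The second is treated like the execution of a slow job, since $\pi_j\le(\beta-1)/1.3<d(\mathsf B)$.

The proof of Theorem 7 therefore applies once Lemma 6 is verified for the new slacks, which are at least the following.

| $X$ | $\delta(X)$ | $\Delta(X,\mathsf Z)$ | $\Delta(X,\mathsf B)$ | $\Delta(X,\mathsf D)$ |
|---|---|---|---|---|
| $\mathsf Z$ | $0.530$ | $1.3$ | $-0.319$ | $-0.455$ |
| $\mathsf B$ | $0.334$ | | $0.240$ | $0.103$ |
| $\mathsf D$ | $0.512$ | | | $0.281$ |

For $z=0$, the inequality is immediate. For $z\ge1$, minimizing over real $z$ gives
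$$\begin{aligned}
F&\ge0.12v^2+0.103vw+0.14w^2-0.016v+0.142w+0.4-\frac{(0.52+0.319v+0.455w)^2}{2.6}\\
&\ge(0.075v^2-0.144v)+(0.055w^2-0.04w)+0.296\\
&\ge-0.070-0.008+0.296>0 .
\end{aligned}$$
The separation follows from Theorem 8, since $2.3<\psi^3$. ∎

## 4 Extension to obligatory tests

Suppose that every job must be tested, including in the optimum, so that $p_j^*=t_j+p_j$. We add waiting to the $1$-SORT rule of [5]. The weight of each task is its length, and the first task in the queue may start once the current time is at least its length.

**Theorem 10.** This algorithm is $2$-competitive for obligatory tests with online arrivals. No deterministic non-preemptive algorithm has a smaller ratio.

*Proof.* When all $p_j=0$, the problem is the classical one, so the lower bound follows from [8].

For the upper bound, use Section 3.2 with $\rho=1$, $R=2$, $\kappa_j=p_j$ and $\lambda_j=\max\{t_j,p_j\}$. Call $j$ fast if $p_j<t_j$, and slow otherwise. Inequalities (2)–(5) and the first inequality of (6) hold with the same proofs.

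Since weights equal lengths, $I_j\le\lambda_j\le p_j^*$. Thus $I_j+Y(j,j)\le2p_j^*$. It remains to bound the contribution of each pair. Let $f$ complete before $g$, and write $G=G(f,g)$.

If $f$ does not shadow $g$, the argument of Lemma 1 gives $Y(f,g)\le Gp_f^*/\lambda_f\le2G$. If it does, scale so that $t_f=1$. For $p_f=0$, (5) gives $Y(f,g)\le G$. For $p_f>0$, it gives
$$Y(f,g)\le G\max\big\{1+p_f,\ 2-(1/p_f-1)(\tau_f-1)\big\}\le2G .$$
When $f<_o g$, we have $\tau_f\ge1+p_f$, so this is again at most $Gp_f^*/\lambda_f$. In all cases $Y(g,f)\le G$, since only the test of $g$ can contribute.

If $f<_o g$, these estimates and (3) yield
$$Y(f,g)+Y(g,f)\le2Gp_f^*/\lambda_f\le2H(f,g)p_f^* .$$

If $g<_o f$, write $H=H(g,f)$. There are three cases.

- Job $g$ is not tested before $f$ completes. The pair contributes at most $2G\le2Hp_g^*$.
- Job $g$ has been tested and is slow. The steps between its admission and its test have weight at most $t_g$, so the test has discount $H$. By (3), $G\le Hp_g$. The pair contributes at most $2Hp_g+Ht_g\le2Hp_g^*$.
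- Job $g$ has been tested and is fast. Scale so that $t_g=1$. Since $\tau_g\ge1+p_g$, (6) gives $Y(g,f)\le Gp_g$. The pair contributes at most $(2+p_g)G\le2Hp_g^*$.

Summing (2) over all jobs proves the theorem. ∎

## 5 Conclusion

For total completion time with online arrivals and variable testing times, the optimal deterministic non-preemptive ratio is $\psi^3$ with optional tests and $2$ with obligatory tests. With optional tests, one preemption per job already gives a strictly better ratio.

The optimal preemptive and randomized ratios with arrivals remain open, and we do not claim that $2.3$ is tight. Job weights and parallel machines are further natural directions. Weights appear to need a different waiting rule, since a short job of low priority could then be kept waiting for a much longer one.
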